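\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title{Persistence of diversity and isolation by distance\\ under a current in an uneven planar habitat}
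\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical theory predicts that a planar population with short-range dispersal and no mutation loses all of its neutral diversity. We show that this can fail when an uneven habitat is crossed by a current. Our setting is the nearest-neighbour stepping stone model on $\Z^2$ with independent barriers, independent population sizes and a uniform bias. For constant sizes, ancestral lineages are biased random walks on a supercritical percolation cluster. We prove that they coalesce almost surely if the bias is less than half the value at which their speed vanishes, and that diversity persists if it is more than half. For general sizes, diversity still persists above this threshold, and below it we give a necessary and sufficient integral test. When diversity is maintained by barriers or by power-law sizes, the probability of identity decays as a power of distance, and we identify the exponent. For power-law sizes without barriers, we derive an explicit Wright-Mal\'ecot formula which is stable along the current and Gaussian across it.
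\end{abstract}

\section{Introduction}

\paragraph{Isolation by distance}
Offspring settle near their parents, so relatives tend to be neighbours. The strength of this effect depends on the dimension of the habitat \cite{Mal48,KW64}. Traced into the past, the ancestors of two sampled genes follow random walks. In the plane these meet infinitely often and eventually coalesce. Without mutation, any bounded region is therefore asymptotically occupied by a single type. Only from dimension three onwards can neutral types coexist indefinitely.

\paragraph{Wright-Mal\'ecot formula}
The quantitative form of this statement concerns the probability that two genes are identical by descent when mutations occur at rate $\mu$. The Wright-Mal\'ecot formula writes it as the local heterozygosity, divided by the population density, times the Green function of a Brownian motion killed at rate $2\mu$. In the plane this Green function diverges as $\mu\to0$, which forces the heterozygosity to vanish.

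\paragraph{Uneven habitats}
The picture has proved very robust. Two simple random walks meet infinitely often on the planar supercritical percolation cluster \cite{CC10,BPS12}, and the voter model on it loses diversity \cite{BLZ11}. Infinitely many meetings also occur on recurrent reversible random graphs \cite{HP15} and in a large class of time-dependent planar networks \cite{HH22}; see \cite{AM26} for recent extensions. For a locally regulated population, asymptotics of Mal\'ecot's type were established in \cite{BDS24}.

Forien and Wiederhold \cite{FW24} computed a Wright-Mal\'ecot formula from the high-density fluctuations of a population whose size varies between two positive bounds. Their lineages are diffusions attracted by populous regions. With ocean currents in mind, they anticipate a formula of the same kind under biased dispersal.

\paragraph{Aim of this work}
We ask whether the classical picture survives when varying population size, barriers and a current act together, at a fixed density and over unlimited time. We obtain two answers.
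\begin{enumerate}
\item There is a phase transition between loss and persistence of diversity (Theorem~\ref{theo:criterion}). We decide which occurs for every supercritical density of open edges, every law of the population sizes, every direction of the current and every strength but one. Persistence needs no heavy tails in the parameters. It occurs for the nearest-neighbour voter model with drift on a percolation cluster. We know of no earlier example of coexistence for a nearest-neighbour voter model in an i.i.d.\ planar environment.
\item In the persistent phase, isolation by distance follows a different law. We determine its exponent in Theorem~\ref{theo:exponent}. In the absence of barriers we obtain the full formula in Theorem~\ref{theo:wmf}.
\end{enumerate}

\paragraph{Delays under a current}
Under a current, a lineage which is held up falls behind. If delays have infinite variance, two lineages separate faster than diffusively. This mechanism was observed by Greven, den Hollander and Oomen \cite[Section~6.5]{GHO22}, the earlier work closest to ours. They found coexistence on $\Z^2$ for asymmetric migration combined with a seed bank whose dormancy times have infinite variance. There the delays of the two lineages are independent, and dormant lineages cannot coalesce.

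Here the delays come from the habitat, which both lineages share. The dead ends which cause them are also the places where coalescence is easiest. A single walk in this habitat was studied in \cite{BGP03,Szn03}. Fribergh and Hammond \cite{FH14} identified the bias at which its speed vanishes, and Bowditch and Croydon \cite{BC22} showed that its fluctuations become anomalous at half that value. We pass from one walk to two by bounding the intersections of the two routes and then estimating the times at which these are reached.

\paragraph{Outline}
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} presents the results. In Section~\ref{sec:decomposition} we cut lineages into independent pieces and bound their intersections. Section~\ref{sec:criterion} proves the criterion for persistence, and Section~\ref{sec:wmf} treats the probability of identity. The estimates for a single lineage are collected in Appendix~\ref{app}.

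\section{Definition of the model}\label{sec:model}

\paragraph{Habitat}
Each edge of $\Z^2$ is open with probability $p\in(1/2,1]$ and is otherwise a barrier. Each site $x$ carries a deme of size $N_x$, distributed as a finite random variable $N\ge1$. All these variables are independent, and their law and expectation are denoted by $\bP$ and $\bE$. We write $\cC$ for the infinite open cluster.

\paragraph{Current}
Fix a strength $\lambda>0$ and a unit vector $\ell$, which points upstream. We call $h(x)=x\cdot\ell$ the height of $x$. Per unit of time, deme $x$ receives $e^{\lambda h(y-x)}$ immigrants from each neighbour $y$ to which it is joined by an open edge. Thus a lineage jumps from $x$ to $y$ at rate
\[
r(x,y)=N_x^{-1}e^{\lambda h(y-x)}\mathbf 1_{\{xy\text{ is an open edge}\}}.
\]
At a site which is not isolated, the mean holding time is $\theta_x=N_x/m_x$, where $m_x\in[e^{-\lambda},4e^\lambda]$ depends only on the edges. The jump chain $(S_k)_{k\ge0}$ does not depend on the sizes.

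\begin{definition}
Given the habitat, let $X$ and $X'$ be independent walks with rates $r$. Denote their law by $P_{x,y}$ if they start from $x$ and $y$, and put
\[
A_t=\int_0^t\frac{\mathbf 1_{\{X_s=X'_s\}}}{N_{X_s}}\,ds.
\]
The coalescence time $T$ is the time at which $A$ exceeds an independent exponential variable of mean one. For a mutation rate $\mu\ge0$, the probability of identity is
\[
\phi_\mu(x,y)=E_{x,y}\big[e^{-2\mu T};\,T<\infty\big].
\]
\end{definition}

We write $P_x$ for the law of one walk, and $\PP_x$, $\PP_{x,y}$ for the laws averaged over the habitat. The above is the genealogy of two genes in the stepping stone model
\[
dF_t(x)=\sum_y r(x,y)\big(F_t(y)-F_t(x)\big)dt+\sqrt{F_t(x)(1-F_t(x))/N_x}\;dB_t(x).
\]
If the allele frequency starts from a constant $f$, the usual duality \cite{Shi80} shows that $F_t(x)(1-F_t(y))$ has mean $f(1-f)P_{x,y}(T>t)$.

\paragraph{Loss and persistence}
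The pair $(X,X')$ is irreducible on $\cC^2$. Hence either $\phi_0=1$ throughout $\cC^2$ or $\phi_0<1$ throughout $\cC^2$. By ergodicity, one alternative holds $\bP$-almost surely. In the first case we say that \emph{diversity is lost}, and in the second that it \emph{persists}.

A meeting is a maximal time interval on which $X=X'$. A meeting at $x$ adds to $A$ a fresh exponential variable of mean $1/(2m_x)$. Almost surely, therefore, $A_\infty<\infty$ if and only if there are finitely many meetings. Diversity persists if and only if this has positive probability.

\section{Main results}\label{sec:results}

\subsection{Criterion for the persistence of diversity}

A lineage which enters a dead end must move against its bias to get out. For $p<1$, \cite{FH14} shows that there is $\zeta=\zeta(p,\ell)\in(0,\infty)$ such that, as $H\to\infty$,
\begin{equation}\label{eq:zeta}
\bP\big(\text{every infinite self-avoiding open path from $0$ enters }\{h<-H\}\ \big|\ 0\in\cC\big)=e^{-(\zeta+o(1))H}.
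\end{equation}
The same work proves that the jump chain has positive speed for $\lambda<\lambda_c$ and zero speed for $\lambda>\lambda_c$, where $\lambda_c=\zeta/2$. We put $\gamma=\lambda_c/\lambda$, and $\lambda_c=\gamma=\infty$ if $p=1$. The sizes enter through
\begin{equation}\label{eq:I}
V(a)=\bE\big[(N\wedge a)^2\big],\qquad I=\int_1^\infty\frac{\bE[N;\,N\le a]}{\sqrt{V(a)}}\,\frac{da}{a}.
\end{equation}

\begin{theorem}\label{theo:criterion}
Let $p\in(1/2,1]$, and let the direction $\ell$ and the law of $N$ be arbitrary.
\begin{enumerate}
\item If $\lambda>\lambda_c/2$, diversity persists.
\item If $0<\lambda<\lambda_c/2$, diversity persists if and only if $I<\infty$.
\end{enumerate}
\end{theorem}

If $\bE N^2<\infty$, then $I=\infty$. If $\bP(N>t)=t^{-\alpha+o(1)}$ with $0<\alpha<2$, then $I<\infty$. For $\bP(N>t)\sim t^{-2}(\log t)^\beta$, the integral is finite exactly when $\beta>1$. The case of constant sizes deserves its own statement.

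\begin{corollary}\label{cor:voter}
Let $N=1$ and $p<1$. Two independent biased walks on $\cC$ almost surely meet infinitely often if $\lambda<\lambda_c/2$, and finitely often if $\lambda>\lambda_c/2$. Accordingly, the voter model on $\cC$ in which $x$ copies $y$ at rate $r(x,y)$ clusters in the first case and admits coexistence in the second.
\end{corollary}

\begin{remark}
Neither force suffices alone. A current in a uniform habitat is the case $p=1$, $N=1$ of the theorem. For $\lambda=0$ and $\bE N<\infty$, diversity is lost by the argument of \cite{HP15}. Indeed, $q_t(x,z)=P_x(X_t=z)/N_z$ is then symmetric. The inequality $\int e^{-(A_\infty-A_t)}dA_t\le1$ gives
\[
\sum_zN_z(1-\phi_0(z,z))\int_0^\infty q_t(0,z)^2\,dt\le1.
\]
Multiply by $N_0$, take expectations and exchange $0$ and $z$ by translation invariance. It follows that $(1-\phi_0(0,0))\int q_{2t}(0,0)\,dt$ is almost surely finite. The integral is infinite, as $\cC$ is recurrent.
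\end{remark}

\subsection{Wright-Mal\'ecot formula}

We first sample two genes from a transect across the current,
\[
\Gamma_r=\{x\in\Z^2:\ 0\le h(x)\le1,\ |x|\le r\}.
\]

\begin{theorem}\label{theo:exponent}
Suppose that $\log\bP(N>t)/\log t\to-\alpha$ with $\alpha\in(0,\infty]$, and that $\kappa=\min(\alpha,\gamma)<2$. Then, as $r\to\infty$,
\[
\frac1{|\Gamma_r|^2}\sum_{x,y\in\Gamma_r}\bE\big[\phi_0(x,y);\,x,y\in\cC\big]=r^{-\min(1,\,2/\kappa-1)+o(1)}.
\]
\end{theorem}

For bounded sizes and $\lambda_c/2<\lambda<\lambda_c$, the exponent is $2\lambda/\lambda_c-1$. It varies continuously with the strength of the current.

For the full formula, let $p=1$, $\ell=e_1$ and $\bP(N>t)\sim c_0t^{-\alpha}$ with $1<\alpha<2$. Let $G$ be the expected total time which a walk would spend at its starting point if all sizes were one. Define
\[
\bar N=\bE N,\qquad v=\frac{2\sinh\lambda}{\bar N},\qquad\sigma^2=\frac2{\bar N},\qquad B=\frac{\pi\alpha\,c_0\,G^{\alpha-1}v^\alpha}{\bar N\sin(\pi\alpha/2)}.
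\]
Let $f_t$ be the probability density on $\R^2$ with characteristic function
\[
(k_1,k_2)\mapsto\exp\big(-t(B|k_1|^\alpha+\sigma^2k_2^2)\big).
\]
Finally, let $\mathcal H=\bE[N_0(1-\phi_0(0,0))]/\bar N$. This is the heterozygosity, without mutation, in the deme of a typical individual. It is positive by Theorem~\ref{theo:criterion}.

\begin{theorem}\label{theo:wmf}
In this setting, fix $\mu\ge0$ and $y\in\R^2$ with $y_2\ne0$. Put $y^L=(\lfloor L^{1/\alpha}y_1\rfloor,\lfloor L^{1/2}y_2\rfloor)$. Then, in $L^1(\bP)$,
\begin{equation}\label{eq:wmf}
\lim_{L\to\infty}L^{1/\alpha-1/2}\,\phi_{\mu/L}(0,y^L)=\frac{\mathcal H}{\bar N}\int_0^\infty e^{-2\mu t}f_t(y)\,dt.
\end{equation}
\end{theorem}

\subsection{Interpretation}

Suppose that the delays have tail index $\kappa\in(1,2)$, and follow two lineages while they travel a distance $n$ upstream.
\begin{description}
\item[Routes] Across the current the lineages diffuse, so their routes share about $n^{1/2}$ sites.
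\item[Delays] They reach a shared site at times which differ by about $n^{1/\kappa}$.
\item[Coalescence] The chance of a meeting on this scale is thus about $n^{1/2-1/\kappa}$, which is summable over dyadic $n$.
\end{description}
In \eqref{eq:wmf} the delays appear as a stable motion along the current. Stable kernels also arise in Wright-Mal\'ecot formulae for long-range dispersal \cite{For22}. Here no individual moves further than to a neighbouring deme, so such a pattern is not by itself evidence of long jumps.

\begin{remark}
We do not settle the case $\lambda=\lambda_c/2$, and in the presence of barriers we obtain only the exponent of decay. Our population sizes vary in space and not in time. The results do not conflict with those of \cite{FW24}, which concern smooth density profiles over a finite rescaled time.
\end{remark}

\section{Decomposition of the ancestral lineages}\label{sec:decomposition}

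By the symmetries of the lattice we may assume $\ell_1\ge\ell_2\ge0$. Then $\ell_1\ge1/\sqrt2$, and no step gains more height than $e_1$. Constants $c,C$ are positive and may change from line to line. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-K})$ for every $K$. We often use that, given the edges and the jump chains, the sizes are still i.i.d.

\subsection{Cut points}

We use a variant of the regeneration structure of \cite{Szn03}. For a site $x$, let $T_x$ be its hitting time, and put
\[
\HH_x^-=\{z:h(z)\le h(x)-\ell_1\},\qquad\HH_x^+=\{z:h(z)\ge h(x)+\ell_1\}.
\]
Call $x$ a \emph{gate} if every edge from $x$ to $\HH_x^-$ is open. There is one such edge, or two if $\ell$ is diagonal.

Let $U_x$ be the event that $x$ is a gate and that the walk starts in $\HH_x^-$ and first leaves it by the step from $x-e_1$ to $x$. Write $\pi_o(x)=P_o(U_x)$. For a walk started at $x$, let $D$ be the event that its first step is $e_1$ and that it then stays in $\HH_x^+$ for ever. This implies $x\in\cC$. We call $x$ a \emph{cut point} if $U_x$ occurs and the walk from time $T_x$ satisfies $D$. Primes refer to the second walk.

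Let $\bP^\circ$ be $\bP$ conditioned on $0$ being a gate, and let $\PP^\circ$ be the corresponding averaged law of one or two walks from $0$. Let $\mathcal F_x$ be generated by the sizes in $\HH_x^-$ and the edges with an endpoint there. Then $P_o(U_x,T_x\in\cdot)$ is $\mathcal F_x$-measurable. On the other hand, if $x$ is a gate, the sizes and jump rates in $\{x\}\cup\HH_x^+$ and the gates in $\HH_x^+$ are determined by the remaining variables. Let $\Phi_x\ge0$ be a translation-covariant function of these data. If $Y\ge0$ is $\mathcal F_x$-measurable and vanishes unless $x$ is a gate, then
\begin{equation}\label{eq:factor}
\bE[Y\Phi_x]=\bE[Y]\;\bE^\circ[\Phi_0].
\end{equation}

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:start}
We have $\PP^\circ(D\cap D')>0$. If diversity persists, then $\PP^\circ(D\cap D'\cap\{A_\infty<\infty\})>0$.
\end{lemma}

We may therefore define $\QQ=\PP^\circ(\,\cdot\mid D)$, and we write $\QQ[\cdot]$ for its expectation. Consider a walk from $0$ up to its arrival at its first cut point. Let $R$ be its largest distance from $0$, $J$ its number of steps and $\tau$ its duration.

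\begin{lemma}\label{lem:moments}
Under both $\PP_0(\,\cdot\mid0\in\cC)$ and $\QQ$, a cut point exists almost surely, $R$ has moments of all orders, and $J$ has moments of all orders less than $\gamma$.
\end{lemma}

Suppose that $x$ is a cut point. The earlier cut points are determined by $\mathcal F_x$ and the path up to $T_x$. The later ones are the cut points of the walk restarted at $x$. By \eqref{eq:factor}, the walk seen from its first cut point has law $\QQ$ and is independent of its initial piece. The pieces between successive cut points, which we call \emph{slabs}, are thus i.i.d. Each gains height at least $\ell_1$.

Under $\QQ$, let $\Sigma_0=0$, let $\Sigma_1,\Sigma_2,\dots$ be the cut points, and put $\bar\Sigma=\QQ[\Sigma_1]$. Fix a nonzero linear form $w$ with $w(\bar\Sigma)=0$. Then $(h,w)$ is a system of coordinates. The variable $w(\Sigma_1)$ has positive variance, because both $e_1$ and $2e_1+e_2$ are cut points with positive probability. By Lemma~\ref{lem:moments} and the moment inequality for sums of independent variables, for each $\eps>0$ the following holds with overwhelming probability:
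\begin{equation}\label{eq:regular}
\begin{gathered}
\text{each of the first $n$ slabs has radius at most $n^\eps$, and}\\
|\Sigma_j-\Sigma_i-(j-i)\bar\Sigma|\le n^\eps\sqrt{j-i}\quad\text{for }0\le i\le j\le n.
\end{gathered}
\end{equation}

\subsection{Bound on the intersections of two routes}

Intersections of ballistic walks in a common environment were estimated in \cite{BZ08,RS09} in order to prove quenched limit theorems. We need a bound of order exactly $\sqrt n$. We obtain it by counting last intersections, in the spirit of \cite{HP15}. This has the advantage that routes which stay apart see independent habitats.

\begin{lemma}\label{lem:separation}
Let $|h(y)-h(y')|\le1$, with $|y-y'|$ sufficiently large. Take two independent walks with law $\QQ$, translated to start at $y$ and $y'$. For every $n\ge1$, with probability at least $c/\sqrt n$, the first $n$ slabs of one are at distance greater than one from the first $n$ slabs of the other.
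\end{lemma}

\begin{proof}
Let $\Sigma_k,\Sigma_k'$ be the translated cut points. Then $W_k=w(\Sigma_k-\Sigma_k')$ is a centred random walk with finite, positive variance. We may assume that $r=W_0$ is large and positive. Call $k$ regular if the first $k$ slabs of both walks satisfy \eqref{eq:regular} with $(k+r)^{0.01}$ in place of $n^\eps$.

Suppose that $k$ is regular and that the $k$-th slab of one walk is within distance one of the $j$-th slab of the other, where $j\le k$. Comparing heights gives $k-j\le C(k+r)^{0.51}$. Comparing the values of $w$ then gives
\[
|W_k|\le C(k+r)^{0.01}\big(1+\sqrt{k-j}\big)<(k+r)^{1/3}.
\]
Let $\nu$ be the first $k\ge1$ which is not regular or satisfies $W_k\le(k+r)^{1/3}$. It suffices to show that $\PP(\nu>n)\ge c/\sqrt n$.

The gambler's ruin estimate \cite[Section~5.1]{LL10} gives $\PP(\nu>k)\le Cr/\sqrt k$. Hence $\EE\nu^{1/3}\le Cr^{2/3}$ and $\EE[\nu\wedge n]\le Cr\sqrt n$. For large $r$,
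\[
\EE W_\nu^+\le\EE(\nu+r)^{1/3}+\sum_k\EE\big[|W_k|;\,k\text{ is not regular}\big]\le Cr^{2/3}\le r/2.
\]
Optional stopping yields $\EE[W_n;\nu>n]\ge r/2$ and $\EE W_{\nu\wedge n}^2\le r^2+Cr\sqrt n$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:intersections}
For every site $o$ and every $n\ge1$,
\[
\sum_{x:\,h(x-o)\le n}\bE\big[\pi_o(x)^2\big]\le C\sqrt n.
\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Fix two paths from $0$. The first makes at least three steps $e_1$ and ends at $y$. The second makes one step $e_1$, then many steps $e_2$, then at least two steps $e_1$, and ends at $y'$. Choose the lengths so that $|h(y)-h(y')|<\ell_1$ and Lemma~\ref{lem:separation} applies.

For two walks from $0$, let $E$ be the following event. They follow the fixed paths, and then continue along paths $\xi,\xi'$ until their heights exceed $n$. Each continuation is compatible with $D$, and the distance between $\xi$ and $\xi'$ is greater than one.

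Condition on the edges of the fixed paths being open and on $0,y,y'$ being gates. The walks then follow the fixed paths with probability at least $c$, whatever the other edges are. Among the edges touching $\{y\}\cup\HH_y^+$, we have conditioned only on those which make $y$ a gate, and likewise for $y'$. Moreover, no edge touches both $\xi$ and $\xi'$. So the averaged probability of the two continuations factorises, and each factor is at least $\PP^\circ(D)$ times the corresponding probability under $\QQ$. Height $n$ is exceeded within $2n$ slabs. Summing over $\xi,\xi'$ and applying Lemma~\ref{lem:separation}, we obtain $\PP^\circ(E)\ge c/\sqrt n$.

Now start two walks at $o$. Count the sites $x$ with $h(x-o)\le n$ such that $U_x\cap U_x'$ occurs and the walks restarted at $x$ satisfy the translate of $E$. By \eqref{eq:factor}, the expected count is $\PP^\circ(E)\sum_x\bE[\pi_o(x)^2]$. If $x$ is the lowest counted site, both walks reach every other counted site after $x$ and before their heights exceed $h(x)+n$. As the continuations are disjoint, such a site lies on a translate by $x$ of one of the fixed paths. The count is therefore bounded by a constant.
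\end{proof}

\section{Proof of the criterion for persistence}\label{sec:criterion}

We will use the function
\[
\varrho(a)=\frac a{\sqrt{V(a)}}=\bE\big[(N/a)^2\wedge1\big]^{-1/2}.
\]
It is continuous and nondecreasing, equals one on $(0,1]$ and tends to infinity. Since $\varrho(a)\le\bP(N\ge a)^{-1/2}$,
\begin{equation}\label{eq:rho}
\bE\varrho(N)\le\int_0^1u^{-1/2}\,du=2.
\end{equation}

\subsection{Loss of diversity}

\begin{proposition}\label{prop:loss}
If $\gamma>2$ and $I=\infty$, diversity is lost.
\end{proposition}

\begin{proof}
Let $\QQ_2=\PP^\circ(\,\cdot\mid D\cap D')$. By Lemma~\ref{lem:start}, it suffices to prove that the walks meet infinitely often $\QQ_2$-almost surely. We only count meetings at sites which are cut points of both. By \eqref{eq:factor}, if the arrival times at such a site differ by $t$, the walks meet there with probability
\[
\psi(t)=\QQ_2\big[e^{-|t|/\theta_0}\big]\ge\bE\big[e^{-C|t|/N}\big].
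\]
The function $\psi$ is the characteristic function of a mixture $\hat\psi$ of Cauchy laws.

\emph{First moment.} Let $b_x(dt)$ be the $P_0$-probability that $U_x$ occurs, $T_x\in dt$ and $D$ is not violated up to time $T_x$. Its mean under $\bP^\circ$ is $\bar b_x(dt)=\QQ(x\text{ is a cut point},\,T_x\in dt)$. By \eqref{eq:factor}, the expected number of counted meetings away from the origin is
\begin{equation}\label{eq:first}
\sum_x\bE^\circ\iint\psi(t-t')\,b_x(dt)\,b_x(dt')\ \ge\ \sum_x\iint\psi(t-t')\,\bar b_x(dt)\,\bar b_x(dt').
\end{equation}
This is Jensen's inequality, since $\psi$ is positive definite. We show that the right-hand side is infinite.

As $\tau$ is a sum of $J$ holding times and $\QQ[J^2]<\infty$, the Cauchy-Schwarz inequality gives $\QQ[(\tau\wedge a)^2]\le CV(a)$ for all $a$. Fix a large constant $K$, and choose $a_n$ with $\varrho(a_n)^2=Kn$. Then $\bar\tau_n=\QQ[\tau\wedge a_n]\le a_n/\sqrt n$. The probability that one of the first $2n$ slabs lasts longer than $a_n$ is at most $C/K$. By Chebyshev's inequality, for each $j\in[n,2n)$ the event
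\[
|\Sigma_j-j\bar\Sigma|\le K\sqrt n,\qquad|T_{\Sigma_j}-j\bar\tau_n|\le a_n
\]
has probability at least $1/2$.

These events account for a part of $\bar b$ with mass at least $n/2$, carried by at most $Cn^{3/2}$ sites. At a given site, $j$ is confined to an interval of length $C\sqrt n$, so the time is confined to an interval of length $Ca_n$. For any measure $b$ on such an interval, division into cells of length $N$ and the Cauchy-Schwarz inequality give
\[
\iint\psi(t-t')\,b(dt)\,b(dt')\ge cF(a_n)\,b(\R)^2,\qquad F(a):=\bE[(N/a)\wedge1].
\]
Applying the Cauchy-Schwarz inequality over the sites, we see that the block $[n,2n)$ contributes at least $c\sqrt nF(a_n)$ to \eqref{eq:first}. Since $\psi\ge0$, we may add these contributions over dyadic $n$. As $F$ is nonincreasing, the result is at least $c\int_{a_1}^\infty F(a)\varrho'(a)\,da$.

Put $M(a)=\bE[N;N\le a]$. Then
\[
F(a)\varrho'(a)\ge\frac{M(a)}a\varrho'(a)=\frac{M(a)}{a\sqrt{V(a)}}+M(a)\big(V^{-1/2}\big)'(a).
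\]
The first term has an infinite integral, because $I=\infty$. By Fubini's theorem and \eqref{eq:rho}, the integral of the second is at least $-\bE\varrho(N)\ge-2$. So \eqref{eq:first} is infinite.

\emph{Second moment.} By \eqref{eq:factor}, the two walks, each restarted at its own arrival at their first common cut point, again have law $\QQ_2$, independently of the past. The number of common cut points is therefore geometric or infinite, and the first step rules out the former. Thus the pair splits into infinitely many i.i.d.\ pieces. The difference $Z_k$ of the arrival times at the $k$-th common cut point is a symmetric random walk with $Z_0=0$. Let $\varphi$ be the characteristic function of its steps, which is real.

Let $E_k$ be the event of a meeting at the $k$-th common cut point. It is determined by $Z_k$ and the $(k+1)$-st piece, and $\QQ_2(E_k)=\int\varphi^k\,d\hat\psi$. For $j<k$, conditioning on the first $j+1$ pieces gives
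\[
\QQ_2(E_j\cap E_k)\le\QQ_2(E_j)\int|\varphi|^{k-j-1}\,d\hat\psi\le\QQ_2(E_j)\,\QQ_2\big(E_{2\lfloor(k-j-1)/2\rfloor}\big).
\]
Since $\sum_k\QQ_2(E_k)=\infty$, the Kochen-Stone lemma shows that infinitely many $E_k$ occur with positive probability. This event is invariant under finite permutations of the pieces. By the Hewitt-Savage law it has probability one.
\end{proof}

\subsection{Persistence due to large demes}

\begin{proposition}\label{prop:demes}
If $\gamma>2$ and $I<\infty$, diversity persists.
\end{proposition}

\begin{proof}
We show that $\EE^\circ[A_\infty;D\cap D']<\infty$, which suffices by Lemma~\ref{lem:start}. Put $g(z)=E_0[\#\{k:S_k=z\};D]$. Our first claim is that
\begin{equation}\label{eq:green}
\sum_{|z|\le n}\bE^\circ[g(z)^2]\le C\sqrt n.
\end{equation}
Let $g_1(x,z)$ be the $P_x$-expectation, on $D$, of the number of visits to $z$ before the first cut point. With the convention $\pi_0(0)=1$, decomposing according to the current slab gives $g(z)\le\sum_x\pi_0(x)g_1(x,z)$. By Lemma~\ref{lem:moments} and H\"older's inequality,
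\[
\bar g(z):=\bE^\circ[g_1(0,z)^2]^{1/2}\le\QQ[J^2;\,R\ge|z|]^{1/2}
\]
decays faster than any power of $|z|$. By \eqref{eq:factor} and the Cauchy-Schwarz inequality,
\[
\bE^\circ[g(z)^2]\le C\sum_x\bar g(z-x)\,\bE[\pi_0(x)^2].
\]
Now \eqref{eq:green} follows from Proposition~\ref{prop:intersections}.

Condition on the habitat and both jump chains, and suppose that $S_i=S'_j=z$. As a function of $t$, the probability that the first walk has made exactly $i$ jumps by time $t$ has Fourier transform $\theta_z\prod_{k\le i}(1+\ii\omega\theta_{S_k})^{-1}$. By Plancherel's theorem, the expected contribution of the pair $(i,j)$ to $A_\infty$ is
\begin{equation}\label{eq:plancherel}
\frac1{2\pi}\int_\R\frac{\theta_z^2}{N_z}\prod_{k\le i}(1+\ii\omega\theta_{S_k})^{-1}\prod_{k\le j}(1-\ii\omega\theta_{S'_k})^{-1}\,d\omega.
\end{equation}
Every factor in the products has modulus at most one. We keep the last factor of each product, and one factor for each site other than $z$ visited by the first chain before step $i$. There are at least $|z|$ such sites. Their sizes are independent, and the mean of $|1+\ii\omega\theta_y|^{-1}$ over $N_y$ is at most $1-c\,\bE[(\omega N)^2\wedge1]$. Averaged over the sizes, the modulus of the integrand is thus at most
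\begin{equation}\label{eq:modulus}
C\,\bE\Big[\frac N{1+\omega^2N^2}\Big]\exp\Big(-\frac{c|z|}{\varrho(1/|\omega|)^2}\Big).
\end{equation}
We sum over $i,j$ and use \eqref{eq:green}. Splitting the integral at $|\omega|=1/N$, we obtain
\[
\EE^\circ[A_\infty;D\cap D']\le C\,\bE\int_\R\frac{N\varrho(1/|\omega|)}{1+\omega^2N^2}\,d\omega
\le C\,\bE\varrho(N)+C\,\bE\int_N^\infty\frac{N\varrho(a)}{a^2}\,da\le C(2+I).\qedhere
\]
\end{proof}

\subsection{Persistence due to dead ends}

Two walks in the same dead end meet a very large number of times, so the mean of $A_\infty$ is no longer a useful bound. Instead we count pairs of slabs which overlap in space and time. With a view to Theorem~\ref{theo:exponent}, we treat two cases together:
\begin{enumerate}
\item[(A)] $\gamma<2$, the law of $N$ is arbitrary, and $\kappa=\gamma$;
\item[(B)] $\bP(N>t)=t^{-\alpha+o(1)}$ with $0<\alpha<\min(\gamma,2)$, and $\kappa=\alpha$.
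\end{enumerate}
Put $\chi=\min(1,1/\kappa)$, so that $\chi>1/2$. Given $n$ and $\Lambda$, call a site $y$ \emph{deep} if a walk from $y$ spends an expected time of at least $\Lambda$ at $y$ before its height reaches $n$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:traps}
Assume (A) or (B), and let $\eps>0$ be small. There are numbers $\Lambda=\Lambda_n$ with the following properties.
\begin{enumerate}
\item If $0\le h(o)\le1$, then with overwhelming probability under $\PP_o(\,\cdot\mid o\in\cC)$ the walk visits a deep site before its height reaches $n$.
\item For large $n$ we have $\QQ[(\tau/\Lambda)\wedge1]\le n^{-\chi+2\eps}$.
\end{enumerate}
\end{lemma}

One deep site is enough to spread out all later arrival times.

\begin{lemma}\label{lem:smooth}
If $h(x)\ge n+1$, then for every Borel set $\Delta\subset\R$,
\[
P_o\big(U_x,\ T_x\in\Delta,\ \text{a deep site is visited before height $n$}\big)\le\pi_o(x)\Big(\frac{|\Delta|}\Lambda\wedge1\Big).
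\]
\end{lemma}

\begin{proof}
Apply the strong Markov property at the first visit to a deep site $y$, and stop the walk when it leaves $\HH_x^-$. We may assume that it can do so, since otherwise $U_x$ does not occur. Let $k(t)$ be the probability that the stopped walk from $y$ is at $y$ at time $t$. By the last-exit decomposition, the time of the final departure from $y$ is independent of the subsequent trajectory and has density $k(t)/\int_0^\infty k\le1/\Lambda$. The subsequent trajectory determines both $U_x$ and the remaining time to $x$.
\end{proof}

\begin{proposition}\label{prop:scales}
Assume (A) or (B). Uniformly in sites $o,o'$ with heights in $[0,1]$,
\[
\PP_{o,o'}\big(o,o'\in\cC,\ \text{the walks meet at a height in }[2n,4n]\big)\le n^{1/2-\chi+o(1)}.
\]
In particular, two walks on $\cC$ almost surely meet only finitely often.
\end{proposition}

\begin{proof}
Call a walk good if it visits a deep site before height $n$, and if its initial piece and all its slabs starting at heights up to $4n$ have radius at most $n^\eps$. By Lemmas~\ref{lem:moments} and~\ref{lem:traps}, we may restrict to good walks.

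Suppose that they meet at a height in $[2n,4n]$. At that moment they are in slabs with starting points $x,x'$ and durations $\tau,\tau'$, where
\[
n+1\le h(x),h(x')\le4n,\qquad|x-x'|\le2n^\eps,\qquad|T_x-T'_{x'}|\le\tau\vee\tau'.
\]
By symmetry we may suppose that $\tau\ge\tau'$. This has two consequences.

First, $T_x$ is within $\tau$ of the time at which the second walk first hits one of the $O(n^{2\eps})$ sites near $x$. Given the second walk and the first walk restarted at $x$, Lemma~\ref{lem:smooth} bounds the probability of this by $Cn^{2\eps}\pi_o(x)\,((\tau/\Lambda)\wedge1)$.

Second, going back at most $Cn^\eps$ slabs from $x'$, we find a cut point $x''$ of the second walk with $h(x'')\le h(x)$ and $|x''-x|\le Cn^{2\eps}$. For given $x''$, this has probability at most $\pi_{o'}(x'')$, which is $\mathcal F_x$-measurable.

By \eqref{eq:factor}, the probability under consideration is at most
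\[
Cn^{2\eps}\,\QQ[(\tau/\Lambda)\wedge1]\sum_{x,x''}\bE\big[\pi_o(x)\pi_{o'}(x'')\big].
\]
Using $2ab\le a^2+b^2$ and Proposition~\ref{prop:intersections}, we bound the sum by $Cn^{1/2+4\eps}$. Altogether we obtain $Cn^{1/2-\chi+8\eps}$, which proves the estimate.

It is summable over dyadic $n$. Heights tend to infinity by Theorem~\ref{theo:cited}, so two walks from $0\in\cC$ almost surely meet finitely often. Irreducibility and translation invariance extend this to all starting points in $\cC$.
\end{proof}

\subsection{Conclusion}

Part 1 of Theorem~\ref{theo:criterion} is case (A) of Proposition~\ref{prop:scales}. Part 2 follows from Propositions~\ref{prop:loss} and~\ref{prop:demes}. For $N=1$ we have $I=\infty$, so Propositions~\ref{prop:loss} and~\ref{prop:scales} give the first assertion of Corollary~\ref{cor:voter}. If the number of meetings is finite, the Markov property provides two sites from which the walks have a positive probability of never meeting. The second assertion now follows from the duality between the voter model and coalescing walks \cite[Chapter~V]{Lig85}.\qed

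\section{Proof of the Wright-Mal\'ecot formula}\label{sec:wmf}

Under the assumptions of Theorem~\ref{theo:exponent} or~\ref{theo:wmf}, Proposition~\ref{prop:scales} gives $A_\infty<\infty$ almost surely on $\cC$. By Fubini's theorem,
\[
\int_0^\infty e^{-2\mu t-A_t}\,dA_t=\int_0^\infty e^{-2\mu t}\Big(1-\int_t^\infty e^{-2\mu(u-t)-(A_u-A_t)}\,dA_u\Big)dA_t.
\]
Taking expectations and using the Markov property, we obtain for $x,y\in\cC$
\begin{equation}\label{eq:identity}
\phi_\mu(x,y)=\sum_z\frac{1-\phi_\mu(z,z)}{N_z}\int_0^\infty e^{-2\mu t}P_x(X_t=z)P_y(X_t=z)\,dt.
\end{equation}

\subsection{The exponent of decay}

\begin{proof}[Proof of Theorem~\ref{theo:exponent}]
One of (A) and (B) holds, and the claimed order is $r^{1-2\chi+o(1)}$.

\emph{Upper bound.} Let $o,o'\in\Gamma_r$ be at a large distance $d$. Then $|w(o-o')|\ge cd$. By \eqref{eq:regular} and Lemma~\ref{lem:moments}, the probability that $o,o'\in\cC$ and the walks meet below height $d^{2-\eps}$ decays faster than any power of $d$. Summing Proposition~\ref{prop:scales} over the remaining dyadic scales gives
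\[
\bE[\phi_0(o,o');\,o,o'\in\cC]\le d^{1-2\chi+o(1)}.
\]
The transect has bounded width and contains order $r$ sites. Since $2\chi-1\le1$, averaging gives the upper bound.

\emph{Lower bound.} If $\kappa\le1$, the terms with $o=o'$ already contribute $c/r$. Let $1<s<\kappa$. Then $\QQ[\tau^s]\le C\,\QQ[J^s]\,\bE N^s<\infty$.

We have $1-\phi_0(x,x)\ge\Phi_x:=E_{x,x}[e^{-A_\infty};D\cap D']$, and $\bE^\circ[\Phi_0/N_0]>0$ by Lemma~\ref{lem:start}. A walk which reaches $x$ during $[k,k+1)$ stays there until time $k+2$ with probability at least $c$. So \eqref{eq:identity} yields
\[
\phi_0(o,o')\mathbf 1_{\{o,o'\in\cC\}}\ge c\sum_{x,k}\frac{\Phi_x}{N_x}\,P_o(U_x,\lfloor T_x\rfloor=k)\,P_{o'}(U_x,\lfloor T_x\rfloor=k),
\]
where we used that $\Phi_x=0$ outside $\cC$. Average over $o$ and $o'$, and apply \eqref{eq:factor} and Jensen's inequality. The quantity in the theorem is at least
\[
c\sum_{x,k}\nu(x,k)^2,\qquad\nu(x,k)=\frac1{|\Gamma_r|}\sum_{o\in\Gamma_r}\PP_o(U_x,\lfloor T_x\rfloor=k).
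\]

Let $n=\lceil r^2\rceil$ and $j\in[n,2n)$. With probability at least $c$, the $j$-th cut point lies within $C\sqrt n$ of $j\bar\Sigma$ and is reached within $Cn^{1/s}$ of time $j\QQ[\tau]$. This follows from Chebyshev's inequality and the Marcinkiewicz-Zygmund law of large numbers. Hence $\nu$ gives mass at least $cn$ to a set of at most $Cn^{3/2+1/s}$ pairs $(x,k)$. By the Cauchy-Schwarz inequality, $\sum\nu^2\ge cn^{1/2-1/s}$. Now let $s\uparrow\kappa$.
\end{proof}

\subsection{The explicit formula}

\begin{proof}[Proof of Theorem~\ref{theo:wmf}]
Here $m_x=m=2+2\cosh\lambda$ for every $x$. The jump chains $S,S'$, started at $0$ and $y^L$, are ordinary random walks independent of the habitat. Their drift is $de_1$ with $d=v\bar N/m$. Their probability of never returning to the starting point is $q=1/(mG)$. We write $E$ for the expectation over the chains, and put
\[
\omega=\xi L^{-1/\alpha},\qquad s=\frac\mu L+\ii\omega,\qquad\Pi_i=\prod_{k\le i}\Big(1+\frac{sN_{S_k}}m\Big)^{-1},\qquad\eta^L_z=N_z\big(1-\phi_{\mu/L}(z,z)\big).
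\]
Applying Plancherel's theorem to \eqref{eq:identity}, as in \eqref{eq:plancherel}, gives
\begin{equation}\label{eq:representation}
L^{1/\alpha-1/2}\phi_{\mu/L}(0,y^L)=\frac1{2\pi m^2}\int_\R\frac1{\sqrt L}\,E\Big[\sum_{i,j}\mathbf 1_{\{S_i=S_j'\}}\,\eta^L_{S_i}\,\Pi_i\,\overline{\Pi_j'}\Big]d\xi.
\end{equation}
Absolute convergence will follow from the truncation step below.

\emph{Intersections in one column.} Let $g(x,z)$ now denote the Green function of the jump chain. The chain reaches column $n$ with probability $e^{-2\lambda n^-}$, where $n^-=\max(-n,0)$. If it does, its vertical displacement on arrival is a sum of $|n|$ independent, symmetric, aperiodic variables with exponential tails. For $n>0$ their variance is $\sigma^2/v$. From then on, the expected occupation measure of the column has mass $1/d$ and exponential tails. The local central limit theorem gives
\[
g(0,z)\le\frac{Ce^{-2\lambda z_1^-}}{1+\sqrt{|z_1|}+|z_2|},\qquad\sum_{z:\,z_1=n}g(0,z)\le Ce^{-2\lambda n^-}.
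\]
Put $I_n=\sum_{z_1=n}g(0,z)g(y^L,z)$. Since $y_2\ne0$, these bounds and the same theorem yield
\begin{equation}\label{eq:columns}
I_n\le\frac{Ce^{-2\lambda n^-}}{\sqrt{|n|}+\sqrt L},\qquad\sqrt L\,I_n\to\frac{e^{-y_2^2/(4\sigma^2t)}}{d^2\sqrt{4\pi\sigma^2t}}\quad\text{if }\frac nL\to vt>0.
\end{equation}

\emph{Truncation.} We have $\eta^L_z\le N_z$ and $\varrho(1/|\omega|)^{-2}\ge c(|\omega|^\alpha\wedge1)$. By \eqref{eq:modulus}, the terms of the integrand in \eqref{eq:representation} which belong to column $n$ have total $L^1(\bP)$-norm at most
\[
\frac{CI_n}{\sqrt L}\,\bE\Big[\frac N{1+\omega^2N^2}\Big]e^{-c|n|(|\omega|^\alpha\wedge1)}.
\]
The ranges $n\le0$ and $|\omega|\ge1$ therefore contribute $O(L^{1/\alpha-1})$. The rest is dominated by Riemann sums in $u=n/L$ for
\[
C\int_\R\int_0^\infty\frac{e^{-cu|\xi|^\alpha}}{1+\sqrt u}\,du\,d\xi,
\]
which is finite because $1<\alpha<2$. For large $K$ we may thus restrict to $|\xi|\le K$ and $L/K\le n\le KL$, at an arbitrarily small cost in $L^1$.

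On this range, $L^{-1/2}\sum_nI_n$ is bounded, and $|\Pi_i|,|\Pi_j'|\le1$. Moreover, $\eta_0^L\to N_0(1-\phi_0(0,0))$ in $L^1$. At another arbitrarily small cost we may replace $\eta_z^L$ by the translate $\eta_z$ of a fixed bounded function of finitely many sizes, with $\bE\eta_0$ close to $\bar N\mathcal H$. Denote the resulting integrand by $Y_L(\xi)$. It is uniformly bounded, so it suffices to find its limit in probability for fixed $\xi$.

\emph{Typical chains.} The number of pairs $(i,j)$ occurring in $Y_L$ has second moment at most
\[
4\sup_x\Big(\sum_{0\le z_1\le KL}g(x,z)^2\Big)^2\le CL.
\]
To see this, order the two visits of each chain and use the Cauchy-Schwarz inequality. Consequently we may discard any event for the chains whose probability tends to zero.

Fix $\eps>0$ with $1/2+\eps<1/\alpha$. We may assume that all visits to the columns up to $KL$ occur within $CL$ steps, and that during these steps:
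\begin{itemize}
\item each chain stays within $L^{1/2+\eps}$ of its mean;
\item no site is visited more than $L^\eps$ times;
\item each chain makes at most $L^{1/2+\eps}$ visits to sites seen by the other.
\end{itemize}
If $S_i=S_j'=z$ and $z_1=vtL$, it follows that
\begin{equation}\label{eq:indices}
\frac{i\bar N}m=tL+o(L),\qquad\frac{(i-j)\bar N}m=\frac{y_1}vL^{1/\alpha}+o(L^{1/\alpha}).
\end{equation}

\emph{Factorisation.} Delete from $\Pi_i$ and $\Pi_j'$ the factors belonging to sites seen by both chains, and to sites on which $\eta_z$ depends. There are $O(L^{1/2+\eps})$ such factors, and each is within $C|s|$ of one in $L^1$. The error is $o(1)$, and the three remaining terms are independent. Restoring the factors, we get
\[
\bE\big[\eta_z\Pi_i\overline{\Pi_j'}\big]=\bE\eta_0\;\bE\Pi_i\;\overline{\bE\Pi_j'}+o(1).
\]
The same argument applies to $\bE|Y_L|^2$, written with two independent pairs of chains. Indeed, any two of the four chains have $O(\sqrt L)$ expected intersections. Terms in which the two intersection sites are within a bounded distance of each other contribute $O(L^{-1/2})$. Hence $\bE|Y_L|^2=|\bE Y_L|^2+o(1)$, and it remains to compute the mean.

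\emph{The mean.} For $l\ge1$, let $R_l=\bE[(1+sN/m)^{-l}-1+lsN/m]$. Then
\[
|R_l|\le C\,\bE\big[(l|s|N)^2\wedge l|s|N\big]\le Cl^2/L.
\]
Let $Q_i(l)$ be the number of sites visited exactly $l$ times up to step $i$. For a transient random walk, $Q_i(l)/i\to q^2(1-q)^{l-1}$ almost surely \cite{Pit74}. Numbers of visits have geometric tails, so the expected sum of their cubes after $CL$ steps is $O(L)$. We may therefore sum this limit against weights of order $l^2$. Since $L|s|^2\to0$, we obtain in probability, uniformly over the relevant $i$,
\begin{align*}
\log\bE\Pi_i&=-\frac{is\bar N}m+i\sum_{l\ge1}q^2(1-q)^{l-1}R_l+o(1)\\
&=-\frac{is\bar N}m+iq\,\bE\Big[\frac1{1+sGN}-1+sGN\Big]+o(1).
\end{align*}
The last expectation is $O(1/L)$, and replacing $s$ by $\ii\omega$ changes it by $o(1/L)$. Its real part then becomes
\[
-\bE\Big[\frac{(\omega GN)^2}{1+(\omega GN)^2}\Big]=-\frac{\pi\alpha\,c_0\,|G\xi|^\alpha+o(1)}{2L\sin(\pi\alpha/2)}.
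\]
Together with \eqref{eq:indices}, this gives
\[
\bE\Pi_i\;\overline{\bE\Pi_j'}=\exp\big(-2\mu t-\ii\xi y_1/v-tB|\xi/v|^\alpha\big)+o(1).
\]
By \eqref{eq:columns}, the limit of $Y_L(\xi)$ is therefore
\[
\frac{v\,\bE\eta_0}{d^2}\int_{1/(Kv)}^{K/v}e^{-2\mu t-\ii\xi y_1/v-tB|\xi/v|^\alpha}\,\frac{e^{-y_2^2/(4\sigma^2t)}}{\sqrt{4\pi\sigma^2t}}\,dt.
\]
Insert this in \eqref{eq:representation}, remove the truncations and substitute $\xi=vk_1$. Since $v^2/(md)^2=\bar N^{-2}$, we arrive at \eqref{eq:wmf}.
\end{proof}

\appendix
\section{Properties of a single lineage}\label{app}

\subsection{Results from the literature}

Let $B_L=\{z:|h(z)|<L,\ |z\cdot\ell^\perp|<L^6\}$. We say that a chain leaves $B_L$ \emph{forwards} if its first position outside $B_L$ has height at least $L$. Besides \eqref{eq:zeta}, we use the following statements, which can all be found in \cite[Section~1]{FH14}. The first is due to \cite{Szn03}.

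\begin{theorem}[\cite{Szn03,FH14}]\label{theo:cited}
Let $1/2<p<1$. Under $\PP_0(\,\cdot\mid0\in\cC)$:
\begin{enumerate}
\item $h(S_k)\to\infty$ almost surely;
\item the chain leaves $B_L$ forwards with probability at least $1-Ce^{-cL}$;
\item for $L=\lceil(\log t)^2\rceil$, the probability that it needs $t$ or more steps to leave $B_L$ is at most $t^{-\gamma+o(1)}$.
\end{enumerate}
\end{theorem}

For $p=1$ these statements are elementary, with any finite number in place of $\gamma$.

We also use a standard fact about planar percolation. Consider the open cluster of a given site, either in the plane or in a half-plane. If it is finite, it lies within a bounded distance of the convex hull of a dual path or circuit which crosses only closed edges adjacent to it. The dual percolation is subcritical, so exponential decay \cite{Gri99} gives
\begin{equation}\label{eq:finite}
\bP(\text{the cluster is finite and has diameter at least }r)\le Ce^{-cr}.
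\end{equation}

Finally, we will make repeated trials at \emph{records}, the times at which a walk arrives at a site $x_0$ higher than all its earlier positions. At a record, the past consists of the path so far, the sizes in $\{h<h(x_0)\}$ and the edges touching that set. Under the averaged law without conditioning on $\cC$, the remaining variables keep their original distribution given the past. If the edge from $x_0$ to $x_0+e_1$ is open, the next step uses it with probability at least $1/4$.

\subsection{Existence and tails of cut points}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $E$ be the sure event for the first claim, and $\{A_\infty<\infty\}$ for the second. In both cases $\PP_{0,0}(0\in\cC,E)>0$. Heights tend to infinity, so the union of the two ranges has a lowest site. Hence there is a site $z$ such that, with positive probability, $0\in\cC$, the event $E$ occurs, one walk visits $z$, and both stay in $\{h\ge h(z)\}$.

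In such a habitat, an open path joins $z$ to $0$ within this half-plane. Two walks from $z$ may follow it and both be at $0$ at time one. They therefore have positive probability of staying in the half-plane for ever and satisfying $E$.

Put $x=z-e_1$. Open the edge $xz$ and the edges which make $x$ a gate. Opening finitely many edges maps a set of habitats of positive probability to another such set. Within the half-plane, the only change is an additional way out at $z$. The walks spend a finite time at $z$, so the above probability stays positive. Two walks from $x$ can both step to $z$ and be there at time one. As the half-plane is $\HH_x^+$, translating $x$ to $0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
For a walk from $0$ which violates $D$, let $M$ be its greatest height up to the violation. Suppose that $L\le M<L+1$ with $L\ge2$. There are three possibilities:
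\begin{itemize}
\item the cluster of $0$ is finite and has diameter at least $L$;
\item it is infinite, and the chain does not leave $B_L$ forwards;
\item it is infinite, and the chain leaves $B_L$ forwards at one of $O(L^6)$ sites $z$, but does not then leave $z+B_{L-1}$ forwards.
\end{itemize}
By \eqref{eq:finite} and Theorem~\ref{theo:cited}, $\PP^\circ(D^c,\,M\ge L)\le Ce^{-cL}$.

At a record with position $x_0$, test whether the walk steps to $x_0+e_1$ and this site is a cut point. Given the past, the test succeeds with probability at least $p^2\PP^\circ(D)/4$. If it fails, wait until the failure is apparent and repeat the test at the next record. The height gained between two tests has a uniformly exponential tail, by the bound on $M$. For small $\delta>0$ we therefore have
\[
\EE\big[e^{\delta\cdot\text{gain}};\ \text{the test fails and is repeated}\ \big|\ \text{past}\big]\le1-c.
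\]
On $\{0\in\cC\}$ there are infinitely many records, so every failed test is repeated. Summing over the number of failures shows that a cut point exists and that the height of the first one has an exponential tail.

If this height is less than $L$ and the chain leaves $B_L$ forwards, then $R\le2L^6$ and $J$ is at most the number of steps needed to leave $B_L$. Theorem~\ref{theo:cited} now gives both moment bounds. They carry over to $\QQ$, which has a bounded density with respect to $\PP_0(\,\cdot\mid0\in\cC)$.
\end{proof}

\subsection{Visits to deep sites}

\begin{proof}[Proof of Lemma~\ref{lem:traps}]
A slab contains at most $CR^2$ sites, and each is visited at most $J$ times. Averaging over the holding times gives
\begin{equation}\label{eq:duration}
\QQ[(\tau/\Lambda)\wedge1]\le C\,\QQ\big[R^2\big((JN/\Lambda)\wedge1\big)\big],
\end{equation}
where $N$ is independent of $(R,J)$. Choose $s<\min(1,\kappa)$ with $s/\kappa>\chi-\eps/2$. Then $\QQ[R^2J^s]<\infty$ by Lemma~\ref{lem:moments}.

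\emph{Case (B).} Take $\Lambda=n^{(1-\eps)/\alpha}$. Before reaching height $n$, the chain visits at least $n-1$ distinct sites. A site is deep if its size exceeds $C\Lambda$, and these events are independent with probability $n^{-1+\eps+o(1)}$. This proves the first claim. For the second, \eqref{eq:duration} is at most $C\Lambda^{-s}$.

\emph{Case (A).} Write $N=b(u)$, where $b$ is nonincreasing and $u$ is uniform on $(0,1]$. Take
\[
\Lambda=\sup_{n^{-1+\eps}\le q\le1}b(q)\,(n^{1-\eps}q)^{1/\gamma}.
\]
If $u\ge n^{-1+\eps}$, then $N/\Lambda\le(n^{1-\eps}u)^{-1/\gamma}$. So \eqref{eq:duration} is at most
\[
Cn^{-1+\eps}+Cn^{-(1-\eps)s/\gamma}\int_0^1u^{-s/\gamma}\,du,
\]
which proves the second claim.

For the first claim we use the electrical description of dead ends, as in \cite{FH14}. Choose $q$ attaining the supremum up to a factor of two, and define $H$ by $e^{\zeta H}=n^{1-\eps/2}q$. Then $H$ is of order $\log n$. Let $K$ be the open cluster of $0$ within $\{h\ge-H\}$. Call an edge from $K$ to $\{h<-H\}$ an exit. By \eqref{eq:zeta} and \eqref{eq:finite}, with probability at least $e^{-(\zeta+o(1))H}$ the set $K$ has an exit and has diameter at most $H^2$. In that case $|K|\le CH^4$.

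Suppose for the moment that all exits are open. The walk is reversible, with conductances $e^{\lambda h(x+y)}$ and weights $N_xe^{2\lambda h(x)}$. Exits have conductance of order $e^{-2\lambda H}$, and open edges within $K$ have conductance at least $e^{-2\lambda H}$. The effective conductance between $0$ and the complement of $K$ thus lies between
\[
c|K|^{-1}e^{-2\lambda H}\qquad\text{and}\qquad C|K|e^{-2\lambda H}.
\]

The upper bound shows that a walk from $0$ spends an expected time of at least $cN_0H^{-4}e^{2\lambda H}$ at $0$ before leaving $K$. To use the lower bound, let $f(x)$ be the probability of hitting $0$ from $x$ before leaving $K$. The effective conductance equals the sum of $e^{\lambda h(x+y)}f(x)$ over the exits $xy$ with $x\in K$. Hence $f(x)\ge cH^{-8}$ at some exit. Closing exits can only increase both this probability and the expected time.

There are at most $CH^4$ possibilities for $x$. So there is a deterministic $x$, with $h(x-e_1)<-H$, for which all of the above holds with probability at least $e^{-(\zeta+o(1))H}$. This event depends only on edges lying in $\{h\ge-H\}$ within distance $H^2+1$ of the origin.

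We now make a trial whenever the walk first exceeds one of the heights $4jH^2$, for $1\le j\le n/(8H^2)$. If its position is $x_0$, translate the configuration so that $x$ goes to $x_0+e_1$, and let $y$ be the image of $0$. The trial succeeds if this configuration is present, $N_y\ge b(q)$, and the walk steps to $x_0+e_1$ and reaches $y$ before leaving the translate of $K$.

The configuration, the size $N_y$ and the edge from $x_0$ to $x_0+e_1$ are independent of the past. The outcome is decided before the next trial. Each trial therefore succeeds with conditional probability at least
\[
cqH^{-8}e^{-(\zeta+o(1))H}=n^{-1+\eps/2+o(1)}.
\]
On $\{o\in\cC\}$ all $n^{1-o(1)}$ trials take place, so with overwhelming probability one of them succeeds. Its dead end lies below height $n$. The site $y$ is deep, because for large $n$
\[
cN_yH^{-4}e^{2\lambda H}\ge cH^{-4}\,b(q)\,(n^{1-\eps/2}q)^{1/\gamma}\ge\Lambda.\qedhere
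\]
\end{proof}

\end{document}
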